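\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{rems}[rem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\begin{document}
\title[The Ostrovsky--Vakhnenko equation at the breaking threshold]{The Ostrovsky--Vakhnenko equation at the breaking threshold: a Painlev\'e III zone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the long time behavior of solutions of
\[
u_{txx}-3u_x+3u_xu_{xx}+uu_{xxx}=0
\]
with Schwartz data satisfying $1-u_0''\ge0$. Earlier asymptotic results require strict inequality. We prove that a last zero of $1-u_0''$ of finite order creates a zone of width $1/t$ in which $t^2u$ converges, with all derivatives and at a power rate, to a Painlev\'e III profile. The profile depends only on the order of the zero. We also show that the $H^3$ norm stays bounded if and only if $1-u_0''>0$. No smallness or spectral assumption is made.
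\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{OV}
u_{txx}-3u_x+3u_xu_{xx}+uu_{xxx}=0,\qquad u(x,0)=u_0(x),
\end{equation}
on the line, with $u_0$ real and in the Schwartz class. The equation is a short wave limit of the Degasperis--Procesi equation \cite{HW}. It is also the derivative of
\begin{equation}\label{RO}
(u_t+uu_x)_x=3u,
\end{equation}
which models long waves in a rotating fluid \cite{O} and high-frequency waves in a relaxing medium \cite{V}. It is called the Ostrovsky--Vakhnenko (OV) equation.

The dynamics is governed by
\[
m=1-u_{xx},\qquad m_0=1-u_0''.
\]
Grimshaw, Helfrich and Johnson \cite{GHJ} argued, by analysis and simulation, that waves break when $m_0$ changes sign. Grimshaw and Pelinovsky \cite{GP} proved global existence for $m_0>0$, using the reduction of \eqref{RO} to the Tzitz\'eica equation \cite{KLM}. Thus $\min m_0=0$ is the threshold. Every family $u_0=cf$, $c>0$, $f\ne0$, reaches it, at $c=1/\max f''$.

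For $m_0>0$, Boutet de Monvel and Shepelsky \cite{BS} represented the solution by a $3\times3$ Riemann--Hilbert problem. Assuming that it has no poles, they obtained fast decay for $x/t>\varepsilon$ and modulated oscillations for $x/t<-\varepsilon$. They also observed that no Painlev\'e zone separates these sectors. Ma and Fan \cite{MF} added the contribution of poles, and Huang, Wang and Zhu \cite{HWZ} treated the Tzitz\'eica equation with smooth data in laboratory coordinates. These works do not reach the threshold, where the coefficient $m_x/m$ of the Lax pair is singular.

Here we assume only $m_0\ge0$, and we show that at the threshold there is a Painlev\'e zone. If the largest zero of $m_0$ has order $n<\infty$, then for an explicit point $x_\infty$ and all $R>0$, $\delta<\frac3{2(n+3)}$,
\begin{equation}\label{intro}
u(x,t)=t^{-2}U_n\bigl(t(x-x_\infty)\bigr)+O(t^{-2-\delta}),\qquad x\ge x_\infty-R/t.
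\end{equation}
This formula can be differentiated in $x$ (Theorem~\ref{main}). The function $U_n$ is built from a solution of the degenerate third Painlev\'e equation and depends on $n$ only. Consequently $\|u(t)\|_{H^k}\ge c_kt^{k-5/2}$. Every other zero of finite order produces such a zone, in a weaker sense (Theorem~\ref{other}). We also extend the fast decay of \cite{BS} from $x>\varepsilon t$ to every fixed half-line to the right of $x_\infty$, without the assumption on poles (Theorem~\ref{dich}). The sector $x/t<-\varepsilon$ is not studied.

The closest phenomenon known to us is the Painlev\'e III boundary layer for the Maxwell--Bloch system, established by Li and Miller \cite{LM} with Riemann--Hilbert methods. Painlev\'e III also arises as a scaling reduction of the Degasperis--Procesi equation \cite{BH}. The particular transcendent that we need is due to Kitaev \cite{Ki}; see also \cite{TW,GIL}. Our proof uses no inverse scattering. It combines a higher conservation law, a smoothing argument in the manner of Kato \cite{Ka}, and a multiplier estimate of Morawetz type \cite{Mo} for a relative energy.

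Section~\ref{s2} introduces characteristic variables. The profiles $U_n$ are constructed in Section~\ref{s3}. The asymptotics are derived in Section~\ref{s4}.

\section{Characteristic variables}\label{s2}

From now on $m_0\ge0$. Constants may depend on $u_0$ and on the fixed parameters of an estimate, but not on the space and time variables.

\subsection{Global solutions}

\begin{prop}
Equation \eqref{RO} with data $u_0$ has a unique solution belonging to $C([0,\infty);H^k(\R))$ for all $k$. Along the characteristics $x_t=u(x,t)$, $x(a,0)=a$, it satisfies
\begin{equation}\label{mJ}
m\bigl(x(a,t),t\bigr)\,x_a^3=m_0(a).
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{RO}, in Duhamel form, is locally well posed in $H^k$ for $k>3/2$ \cite{SSK}. Its linear group is unitary on every $H^k$. Hence, as for the Burgers equation, $\|u\|_{L^2}$ is conserved, and the solution continues in all $H^k$ while $\|u_x\|_{L^\infty}$ is bounded. By \eqref{OV}, $m_t+um_x+3u_xm=0$. This gives \eqref{mJ}, and so $u_{xx}\le1$. If $|u_x|=A$ at some point, then $|u_x|\ge A/2$ on an adjacent interval of length $A/2$. Therefore $A^5\le C\|u\|_{L^2}^2$.
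\end{proof}

\subsection{The Tzitz\'eica equation}
As in \cite{GP,BS}, let
\[
\bar y(a)=a-\int_a^\infty\bigl(m_0^{1/3}-1\bigr)da'.
\]
Fix a base point $a_0$ and put $y=\bar y(a)-\bar y(a_0)$. Where $m_0>0$ we use $(y,t)$ as coordinates and set $\phi=\frac13\log m$, $p=\phi_y$, $p_0=p(\cdot,0)$. By \eqref{mJ}, $x_y=e^{-\phi}$ and $\phi_t=-u_x$. Hence
\begin{equation}\label{Tz}
\phi_{yt}=V'(\phi),\qquad V(\phi)=\tfrac12e^{2\phi}+e^{-\phi}-\tfrac32.
\end{equation}
We shall use the elementary inequalities
\[
V''\ge2,\quad \phi V'\ge V\ge\phi^2,\quad |V'|\le C(V+V^{1/2}),\quad |V^{(j)}|\le C_j(1+V),
\]
and $V\ge c_r|\phi|^r$ for every $r\ge2$.

If $m_0>0$ on $(a_0,\infty)$, then $\phi\in C([0,\infty);H^k(y,\infty))$ for all $y>0$ and all $k$. Since $u_x$ and $x-\bar y$ tend to $0$ as $a\to+\infty$,
\begin{equation}\label{rec}
\phi_t=-\int_y^\infty V'(\phi)\,dy',\qquad x=\bar y(a_0)+y+\int_y^\infty(1-e^{-\phi})\,dy',\qquad u=x_t.
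\end{equation}

\subsection{Conservation laws}
The following identities belong to the known family of conservation laws of \eqref{Tz}; see \cite{DB,GP}.

\begin{prop}
With $P=p_y-p^2$,
\begin{equation}\label{laws}
\p_tV=\tfrac12\p_y\phi_t^2,\qquad \tfrac12\p_tp^2=\p_yV,\qquad \p_t\bigl(P_y^2-\tfrac13P^3\bigr)=3\p_y\bigl(e^{-\phi}P^2\bigr).
\end{equation}
Moreover, there is a constant $E$ such that, on every interval $I$ free of zeros of $m_0$,
\begin{equation}\label{E}
\int_IV(\phi(y,t))\,dy\le E\quad(t\ge0),\qquad \int_0^\infty\phi_t^2(y,t)\,dt\le2E\quad(y\in I).
\end{equation}
\end{prop}

\begin{proof}
The first two identities are immediate. The third follows from $P_t=-3(e^{-\phi})_y$ and $(e^{-\phi})_{yy}=-Pe^{-\phi}$.

Next, $V\,dy=\mathcal E(m)\,dx$, where $\mathcal E(m)=\frac12m+1-\frac32m^{1/3}$ satisfies $0\le\mathcal E(m)\le C(m-1)^2$. By \eqref{mJ}, $\p_t(\mathcal E(m)x_a)=\frac12\p_a(u_x^2)$ for all $a$, including the zeros of $m_0$. Integration over $(a,\infty)\times(0,t)$ gives \eqref{E} with $E=\int\mathcal E(m_0)\,da$.
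\end{proof}

Put $J(y,t)=\int_0^tV(\phi(y,t'))\,dt'$. If no zero lies in $[y,y']$, the second law gives
\begin{equation}\label{J}
J(y,t)+\tfrac12\int_y^{y'}p^2(\cdot,t)=J(y',t)+\tfrac12\int_y^{y'}p_0^2.
\end{equation}

\subsection{Coordinates near a zero}
Let $a_0=x_*$ be a zero of $m_0$ of finite order $n$, necessarily even. Set
\begin{equation}\label{gn}
\gamma=\frac n{n+3},\qquad \nu=1-\gamma=\frac3{n+3},\qquad y=\nu\,b\,|b|^{n/3}.
\end{equation}
Write $m_0(x_*+h)=h^n\mu(h)$ with $\mu(0)>0$. Then
\[
b=h\Bigl(\nu^{-1}\int_0^1r^{n/3}\mu(rh)^{1/3}dr\Bigr)^{\nu},
\]
so $b$ is a smooth label for the characteristics near $x_*$. Let $\theta(b,t)=\log x_b$. Then $m=b^ne^{-3\theta}$ and $\theta_t=u_x$, so that
\begin{equation}\label{theta}
\theta_{bt}=e^\theta-b^ne^{-2\theta},\qquad \phi=\tfrac n3\log|b|-\theta.
\end{equation}
This equation is regular at the zero. Since $y\p_y=\nu b\p_b$ and $\theta(\cdot,0)$ is smooth, for small $y>0$ we have
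\begin{equation}\label{data}
|p_0-\gamma/y|\le Cy^{\nu-1},\qquad |\p_y^kp_0|\le C_ky^{-k-1}.
\end{equation}

\section{Self-similar solutions}\label{s3}

A function $\phi=\Phi(s)$ of $s=ty$ solves \eqref{Tz} if and only if
\begin{equation}\label{P3}
(s\Phi')'=e^{2\Phi}-e^{-\Phi}.
\end{equation}
This is a form of the third Painlev\'e equation of type $D_7$ \cite{Ki,GIKMO}. We quote the following result of \cite{Ki,TW,GIL}. It consists of statements (I) and (II) in \cite[Section~1]{GIL} for the $A_2$ system, with $\Phi=2w_0$, $s=x^2$ and exponent $-\gamma$ in their notation.

\begin{prop}\label{Kit}
For $0<\gamma<1$, equation \eqref{P3} has a real solution $\Phi$ on $(0,\infty)$ such that $\Phi=O(e^{-2\sqrt{3s}})$ as $s\to\infty$ and $\Phi=\gamma\log s+\rho+o(1)$ as $s\to0$, where
\begin{equation}\label{rho}
e^\rho=3^{-2\gamma}\,\frac{\Gamma(\frac{1-\gamma}3)\,\Gamma(\frac{2-2\gamma}3)}{\Gamma(\frac{1+2\gamma}3)\,\Gamma(\frac{2+\gamma}3)}.
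\end{equation}
\end{prop}

Take $\gamma,\nu$ as in \eqref{gn}, and define $\sigma$ and $\Omega$ by
\begin{equation}\label{Om}
s=\nu\,\sigma|\sigma|^{n/3},\qquad \Phi(s)=\tfrac n3\log|\sigma|-\Omega(\sigma).
\end{equation}

\begin{prop}\label{prof}
\begin{enumerate}[\rm(i)]
\item For $s>0$ we have $0\le s\Phi'\le\gamma$. All derivatives of $\Phi$ decay faster than any power of $s$ as $s\to\infty$.
\item $\Omega$ extends to a real analytic function on $\R$, and
\begin{equation}\label{Omeq}
\nu(\sigma\Omega')'=e^\Omega-\sigma^ne^{-2\Omega},\qquad \Omega(0)=-\rho-\gamma\log\nu.
\end{equation}
The extension of $\Phi$ given by \eqref{Om} is bounded as $s\to-\infty$.
\item $\xi_0:=\int_0^\infty(1-e^{-\Phi})\,ds=-\gamma(1+\gamma)/3$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{P3}, $\Phi$ has no positive maximum. Hence $\Phi\le0$ and $s\Phi'$ is nonincreasing. The asymptotics of $\Phi$ force its limits at $0$ and $\infty$ to be $\gamma$ and $0$. The decay of the derivatives follows from $s\Phi'=-\int_s^\infty V'(\Phi)$.

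(ii) For $\sigma>0$, \eqref{Omeq} is a rewriting of \eqref{P3}, and $\nu\sigma\Omega'=\gamma-s\Phi'\to0$ as $\sigma\to0$. Therefore
\[
\Omega(\sigma)=\Omega(0)+\frac\sigma\nu\int_0^1\log\frac1r\,\Bigl(e^{\Omega(r\sigma)}-(r\sigma)^ne^{-2\Omega(r\sigma)}\Bigr)dr.
\]
The right side is a contraction near the constant $\Omega(0)$, both for continuous functions on a short interval and for holomorphic functions in a small disk. So $\Omega$ is analytic at $0$. For $s<0$ the function $\Phi$ again solves \eqref{P3}, and $(V(\Phi)-\frac12s\Phi'^2)'=\frac12\Phi'^2$. Thus $V(\Phi)+\frac12|s|\Phi'^2$ stays bounded as $s$ decreases, and the solution is global.

(iii) We have $1-e^{-\Phi}=\frac13(V'-2V)$ and $\int_0^\infty V'(\Phi)\,ds=-\gamma$. The identity $(\frac12(s\Phi')^2-sV)'=-V$ gives $\int_0^\infty V(\Phi)\,ds=\gamma^2/2$.
\end{proof}

The profile $U_n$ is defined parametrically by
\begin{equation}\label{U}
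\xi(\sigma)=\xi_0+\int_0^\sigma e^{\Omega}\,d\sigma',\qquad U_n(\xi(\sigma))=\nu\sigma e^{\Omega(\sigma)}-\xi(\sigma).
\end{equation}
Since $d\xi=e^{-\Phi}ds$, the map $\sigma\mapsto\xi$ is an analytic diffeomorphism of $\R$. For $s>0$,
\[
\xi=s+\int_s^\infty(1-e^{-\Phi})\,ds',\qquad U_n=se^{-\Phi}-\xi,
\]
so $U_n$ and its derivatives decay rapidly at $+\infty$. From \eqref{Omeq} we get $U_n'=\nu\sigma\Omega'-\gamma$ and
\begin{equation}\label{U2}
1-U_n''=\sigma^ne^{-3\Omega}=C_n(\xi-\xi_0)^n+O\bigl(|\xi-\xi_0|^{n+1}\bigr).
\end{equation}
By \eqref{rho}, the constant is
\begin{equation}\label{Cn}
C_n=e^{-(n+3)\Omega(0)}=\frac1{(3n+9)^n}\left(\frac{\Gamma(\frac1{n+3})\,\Gamma(\frac2{n+3})}{\Gamma(\frac{n+1}{n+3})\,\Gamma(\frac{n+2}{n+3})}\right)^{n+3}.
\end{equation}

\begin{rem}
The connection formulas of \cite[Theorem~1.1]{GIKMO} apply to $\frac12\Phi(-x^2)$. By \eqref{rho}, their parameter $q^{\R}$ equals $1$. Hence, as $s\to-\infty$,
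\[
\Phi(s)=\Bigl(\frac{12h^2}{|s|}\Bigr)^{1/4}\cos\Bigl(2\sqrt{3|s|}+\frac h2\log|s|+\text{const}\Bigr)+O(|s|^{-1/2}),
\]
with $h=-\frac1{2\pi}\log(1-r_n^2)$ and $r_n=2\cos\frac\pi{n+3}-1$. So the left tail of the profile consists of modulated oscillations like those of \cite{BS}, with the constant $r_n$ in place of the modulus of the reflection coefficient. We shall not use this fact.
\end{rem}

\section{Long time asymptotics}\label{s4}

We first prove rapid decay to the right of the zone. We then compare $\phi$ with $\Phi(ty)$ for $y>0$, and finally carry the comparison across the zero.

\subsection{Range $ty\ge1$}

\begin{prop}\label{decay}
Suppose that $m_0>0$ on $(a_0,\infty)$ and that $|\p_y^kp_0|\le C_ky^{-k-1}$ for all $y>0$ and $k\ge0$. Then for all $j,k,N$,
\begin{equation}\label{rapid}
\bigl|(t\p_t)^j(y\p_y)^k\phi\bigr|\le C(ty)^{-N},\qquad ty\ge1.
\end{equation}
\end{prop}

The hypothesis holds if $a_0$ lies to the right of all zeros of $m_0$. By \eqref{data}, it also holds if $a_0$ is the largest zero and has finite order.

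\begin{proof}
Let $s=ty$ and
\[
H(y,t)=\int_y^\infty V(\phi)\,dy',\qquad K(y,t)=\frac12\int_y^\infty p^2\,dy'.
\]
By \eqref{laws} and \eqref{E}, $H\le E$, $H$ is nonincreasing in both variables, and
\begin{equation}\label{KJ}
K(y,t)+J(y,t)=K(y,0)\le C/y.
\end{equation}
In particular $\int_t^{2t}V(\phi(y',t'))\,dt'\le K(y',t)$. Integration in $y'$ gives
\begin{equation}\label{Kato}
tH(y,2t)\le\int_y^\infty K(y',t)\,dy'.
\end{equation}

The substitutions $\phi\mapsto\phi(cy,t/c)$, $c>0$, preserve \eqref{Tz}, the constants $C_k$, and the quantities $s$, $tH$, $yK$. So an estimate at $y=1$ that is uniform over these rescaled solutions transfers to every $y$. Let $\|\cdot\|$ and $\|\cdot\|_\infty$ be the norms of $L^2(1,\infty)$ and $L^\infty(1,\infty)$. We use the Gagliardo--Nirenberg inequalities on this half-line: for $j<k$,
\[
\|\p^jf\|\le C\|f\|^{1-\frac jk}\|\p^kf\|^{\frac jk},\qquad \|\p^jf\|_\infty\le C\|f\|^{1-\frac{2j+1}{2k}}\|\p^kf\|^{\frac{2j+1}{2k}}.
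\]

\emph{Step 1: two derivatives of $p$.} By \eqref{KJ}, $\|p\|\le C$. With $M=1+\|p_{yy}\|$, interpolation gives
\[
\|pp_y\|\le CM^{3/4},\qquad \|P\|_\infty\le CM^{3/4},\qquad \|P\|^2\le CM.
\]
By \eqref{laws}, $\int_1^\infty(P_y^2-\frac13P^3)\,dy$ is nonincreasing in $t$. Since $P_y=p_{yy}-2pp_y$, it follows that $M^2\le C+CM^{7/4}$. Hence $M\le C$, and $\|p\|_\infty\le C$. Also $\|p\|^2\le C\|\phi\|^{4/3}\le CH(1,t)^{2/3}$. After rescaling,
\begin{equation}\label{st1}
|p|\le C/y,\qquad yK\le C\min\bigl\{1,(H/y)^{2/3}\bigr\}.
\end{equation}

\emph{Step 2: a first bound for $H$.} For the original solution, let $B(t)=tH(1/t,t)$. For $y\ge1/t$ we have $H/y\le B(t)/s$. By \eqref{Kato} and \eqref{st1},
\[
B(2t)\le C+C\int_1^\infty\min\bigl\{1,(B(t)/s)^{2/3}\bigr\}\frac{ds}s\le C+C\log(1+B(t)).
\]
Since $B\le E$ for $t\le1$, the function $B$ is bounded. Thus
\begin{equation}\label{st2}
tH(y,t)\le C,\qquad s\ge1.
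\end{equation}

\emph{Step 3: higher derivatives.} For the rescaled solutions, \eqref{st2} gives $\|\phi\|^2\le C/t$ when $t\ge1$. Together with Step~1, this yields $\|p\|_\infty\le C(1+t)^{-1/4}$. Put $\Lambda(t)=1+\|V(\phi)\|_\infty$. By \eqref{st1},
\[
\Lambda\le1+\int_1^\infty|V'|\,|p|\,dy\le C+C\int_1^\infty V(\phi)\,y^{-1/2}dy.
\]
By \eqref{KJ}, the last integral is bounded in $L^1(0<t<\infty)$. Hence
\begin{equation}\label{Lam}
\int_0^t\Lambda\,\|p\|_\infty\,dt'\le C(1+t)^{3/4}.
\end{equation}

Let $M_k^2=\|p\|^2+\|\p^kp\|^2$. For $k\ge3$ we have $\p^kp_t=V''(\phi)\p^{k-1}p+G_k$. Here $G_k$ is a linear combination of terms
\[
V^{(j+1)}(\phi)\,\p^{l_1}p\cdots\p^{l_j}p,\qquad j\ge2,\quad l_1+\dots+l_j=k-j.
\]
Moser's product inequality and the bound $\|p\|_\infty\le C$ give $\|G_k\|\le C\Lambda\|p\|_\infty M_{k-2}$. Integrating by parts, and dropping a nonpositive boundary term at $y=1$, we obtain
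\[
\int_1^\infty V''\p^{k-1}p\,\p^kp\,dy\le-\frac12\int_1^\infty V'''p\,(\p^{k-1}p)^2dy\le C\Lambda\|p\|_\infty M_kM_{k-2}.
\]
As $\|p\|$ is nonincreasing, $\frac d{dt}M_k\le C\Lambda\|p\|_\infty M_{k-2}$. We know that $M_1,M_2\le C$. By \eqref{Lam} and induction,
\begin{equation}\label{Mk}
M_k\le C(1+t)^{3k/8}.
\end{equation}

\emph{Step 4: iteration.} Suppose that $tH\le Cs^{-\beta}$ for $s\ge1$, with some $\beta\ge0$. At $y=1$ and $t\ge1$, \eqref{Mk} with $k$ large gives
\[
K\le CH^{\frac k{k+1}}M_k^{\frac2{k+1}}\le Ct^{-(\beta+\frac14)\frac k{k+1}}\le Ct^{-\beta-\frac15}.
\]
Thus $yK\le Cs^{-\beta-1/5}$ for $s\ge1$. By \eqref{Kato}, and by \eqref{st2} when $s\le2$, we get $tH\le Cs^{-\beta-1/5}$. Starting from \eqref{st2}, we reach every $\beta$. Interpolation with \eqref{Mk} then proves \eqref{rapid} for $j=0$. The case $j\ge1$ follows by induction, on differentiating the first formula in \eqref{rec}.
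\end{proof}

\subsection{Range $0<ty\le S$}
Let $a_0=x_*$ be any zero of finite order $n$. Choose $Y_0>0$ so that \eqref{theta} and \eqref{data} hold for $0<y\le2Y_0$. Put $w=\phi-\Phi(ty)$ and
\begin{gather*}
F=V(\phi)-V(\Phi)-V'(\Phi)w=F_1+F_2,\\
F_1=\tfrac12e^{2\Phi}(e^{2w}-1-2w),\qquad F_2=e^{-\Phi}(e^{-w}-1+w).
\end{gather*}
Then $F_1,F_2\ge0$ and $F\ge w^2$.

\begin{prop}\label{rel}
For every $S>0$,
\[
\varepsilon(T):=\Bigl(\int_0^T\!\!\int_0^{S/T}F\,dy\,dt\Bigr)^{1/2}\to0\quad\text{as }T\to\infty.
\]
If $x_*$ is the largest zero and $0<\alpha<\nu$, then
\begin{equation}\label{Mor}
\int_0^\infty\!\!\int_0^{Y_0}y^{-\alpha}F\,dy\,dt<\infty,
\end{equation}
and hence $\varepsilon(T)=O(T^{-\alpha/2})$.
\end{prop}

\begin{proof}
Fix $0<\alpha<\nu$. Since $w_{yt}=V'(\phi)-V'(\Phi)$, we have
\[
\p_yF=w_yw_{yt}+t\Phi'\,(2F_1-F_2).
\]
Therefore
\[
\p_t\bigl(\tfrac12y^{1-\alpha}w_y^2\bigr)+y^{-\alpha}\bigl[(1-\alpha)F+s\Phi'(2F_1-F_2)\bigr]=\p_y\bigl(y^{1-\alpha}F\bigr).
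\]
By Proposition~\ref{prof}(i), the bracket is at least $(\nu-\alpha)F$.

Integrate over $(y_1,Y)\times(t_1,T)$, where $Y\le Y_0$. The terms at $y=y_1$ and $t=T$ have a favorable sign. As $t_1\to0$, $w_y\to p_0-\gamma/y$ uniformly on $[y_1,Y]$. Letting then $y_1\to0$ and using \eqref{data}, we find
\[
(\nu-\alpha)\int_0^T\!\!\int_0^Yy^{-\alpha}F\,dy\,dt\le CY^{2\nu-\alpha}+Y^{1-\alpha}\int_0^TF(Y,t)\,dt.
\]
Choose $r\ge2$ so large that its conjugate exponent satisfies $\gamma r'<1$. By Young's inequality,
\[
F\le2V(\phi)+|\Phi V'(\Phi)|+C|V'(\Phi)|^{r'}.
\]
The last two terms are integrable in $s$ over $(0,\infty)$, because $V'(\Phi)=O(s^{-\gamma})$ near $0$. Hence
\begin{equation}\label{loc}
\int_0^T\!\!\int_0^Yy^{-\alpha}F\,dy\,dt\le CY^{-\alpha}\bigl(1+YJ(Y,T)\bigr),\qquad 0<Y\le Y_0.
\end{equation}
For the largest zero, \eqref{Mor} follows from \eqref{KJ} and \eqref{loc} with $Y=Y_0$.

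For a general zero, let $I=(Y_0,2Y_0)$ and take a real $\chi\in C_c^\infty(I)$, $\chi\ne0$. By \eqref{laws} and \eqref{E}, $\int\chi^2p^2dy\le C(1+t)$. Moreover,
\[
\p_y(\phi\phi_t)=p\phi_t+\phi V'\ge p\phi_t+V.
\]
Multiplying by $\chi^2$ and integrating, we obtain
\[
\int\chi^2V(\phi)\,dy\le C(1+t)^{1/2}\|\phi_t\|_{L^2(I)}.
\]
By \eqref{E}, the last norm belongs to $L^2(0,\infty)$ as a function of $t$. Therefore $\int\chi^2J(y,T)\,dy=o(T)$. Now \eqref{J} and \eqref{data} give $J(Y,T)\le C/Y+o(T)$, uniformly for $Y\le Y_0$. Taking $Y=L/T$ with $L\ge S$ in \eqref{loc}, we get
\[
\limsup_{T\to\infty}\varepsilon(T)^2\le C(S/L)^\alpha.
\]
It remains to let $L\to\infty$.
\end{proof}

\subsection{Range $|ty|\le S$}
In the variables $(b,t)$ we have $\sigma=bt^\nu$. The self-similar solution of \eqref{theta} is $\theta^*=\Omega(\sigma)-\gamma\log t$. Put
\[
\omega=\theta-\theta^*,\qquad \omega_0(t)=\omega(0,t),\qquad \vartheta=\omega-\omega_0.
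\]
For $b>0$ we have $\omega=-w$. Fix $R>0$, let $S=\nu R^{1/\nu}$, and set
\[
Q_T=\{|b|\le RT^{-\nu},\ 0<t\le T\},\qquad \varepsilon_1=\varepsilon(T)+T^{-\nu}.
\]

\begin{prop}\label{cross}
For large $T$,
\begin{equation}\label{cr}
\sup_{Q_T}|\vartheta|+\frac1T\int_0^T|e^{\omega_0}-1|\,dt\le C\varepsilon_1,\qquad \sup_{Q_T}|\p_b^k\theta|\le C_kT^{k\nu}\quad(k\ge1).
\end{equation}
\end{prop}

\begin{proof}
On $Q_T$ we have $|\sigma|\le R$. So $e^{\theta^*}$ is comparable to $t^{-\gamma}$, and $b^ne^{-2\theta^*}$ is comparable to $b^nt^{2\gamma}\le Ct^{-\gamma}$. Also $\iint_{Q_T}t^{-\gamma}\,db\,dt\le C$. Let
\[
G(f)=t^{-\gamma}|e^f-1|+b^nt^{2\gamma}|e^{-2f}-1|.
\]
By \eqref{theta}, $|\vartheta_{bt}|\le CG(\omega)$. The function $\vartheta$ is continuous up to $t=0$, with $\vartheta(0,t)=0$ and $\vartheta(b,0)=O(b)$. Hence
\begin{equation}\label{rect}
|\vartheta(b,t)|\le CT^{-\nu}+C\Bigl|\int_0^t\!\!\int_0^bG(\omega)\,db'dt'\Bigr|.
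\end{equation}
We also note that
\begin{equation}\label{GG}
G(f)\le CG(g)+Ct^{-\gamma}|f-g|\qquad\text{if }|f-g|\le1.
\end{equation}

Consider first the half $Q_T^+$ where $b>0$. There
\[
F\,dy=\Bigl[e^{\theta^*}(e^\omega-1-\omega)+\tfrac12b^ne^{-2\theta^*}(e^{-2\omega}-1+2\omega)\Bigr]db.
\]
For real $f$ and $\ell=e^f-1-f$ one has $|e^f-1|\le C(\ell+\ell^{1/2})$. By the Cauchy--Schwarz inequality, $\iint_{Q_T^+}G(\omega)\le C\varepsilon(T)$. So \eqref{rect} gives $|\vartheta|\le C\varepsilon_1$ on $Q_T^+$. Now apply \eqref{GG}. Since $G(\omega_0)$ is even in $b$, we obtain on the whole rectangle
\begin{equation}\label{G0}
\iint_{Q_T}G(\omega_0)\,db\,dt\le C\varepsilon_1.
\end{equation}

For $b\le0$ let $f(b)=\sup_{t\le T}|\vartheta(b,t)|$. As long as $f\le1$ on $[b,0]$, inequalities \eqref{rect}--\eqref{G0} give
\[
f(b)\le C\varepsilon_1+CT^\nu\int_b^0f(b')\,db'.
\]
By Gronwall's inequality and continuity, $f\le C\varepsilon_1$ for $-RT^{-\nu}\le b\le0$. The bound on $e^{\omega_0}-1$ in \eqref{cr} follows from \eqref{G0}, since $t^{-\gamma}\ge T^{-\gamma}$.

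Finally, \eqref{G0} and the bound on $\vartheta$ show that, for $|b|\le RT^{-\nu}$,
\[
\int_0^T\bigl(e^\theta+T^{-n\nu}e^{-2\theta}\bigr)dt\le CT^\nu.
\]
Assume the last bound in \eqref{cr} up to order $k\ge0$. Then \eqref{theta} gives
\[
|\p_t\p_b^{k+1}\theta|\le CT^{k\nu}\bigl(e^\theta+T^{-n\nu}e^{-2\theta}\bigr).
\]
Integration in $t$ proves the bound of order $k+1$.
\end{proof}

\subsection{Asymptotics of $u$}
We now return to the original variables. For a zero $x_*$ of $m_0$, let $X(t)=x(x_*,t)$ be the corresponding zero of $m(\cdot,t)$. If $m_0$ has zeros and $x_*$ is the largest one, put
\[
x_\infty=x_*-\int_{x_*}^\infty\bigl(m_0^{1/3}-1\bigr)dx.
\]
If $m_0>0$, put $x_\infty=-\infty$.

\begin{thm}[Painlev\'e zone]\label{main}
Let $u_0$ be a Schwartz function with $m_0\ge0$, and suppose that the largest zero of $m_0$ has finite order $n$. Let $U_n$ be given by \eqref{U}, and let $0<\delta<\frac3{2(n+3)}$. Then for all $k$, $N$, $R$ and all large $t$,
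\begin{equation}\label{mainas}
\Bigl|\p_\xi^k\Bigl[t^2u\Bigl(x_\infty+\frac\xi t,t\Bigr)-U_n(\xi)\Bigr]\Bigr|\le\frac{C\,t^{-\delta}}{(1+|\xi|)^N},\qquad\xi\ge-R.
\end{equation}
Moreover, with $C_n$ as in \eqref{Cn},
\begin{gather*}
X(t)=x_\infty-\frac{n(2n+3)}{3(n+3)^2\,t}+O(t^{-1-\delta}),\\
\p_x^{n+2}u(X(t),t)=-n!\,C_n\,t^n\bigl(1+O(t^{-\delta})\bigr),
\end{gather*}
and $\|\p_x^ku(t)\|_{L^2}\ge c_kt^{k-5/2}$ for large $t$, with $c_k>0$.
\end{thm}

\begin{proof}
Let $\tau=\log t$, so that $dy\,dt=ds\,d\tau$. We use the following interpolation fact. If a function on a fixed box is bounded in every $C^k$ and has $L^2$ norm at most $\eta\le1$, then each of its derivatives is $O(\eta^\beta)$ for every $\beta<1$. Below, $\delta$ stands for an arbitrary number in $(0,\nu/2)$.

\emph{The part $s\ge1$.} By Propositions~\ref{decay} and~\ref{prof}, every derivative of $w$ in $(s,\tau)$ is $O(s^{-N})$ for all $N$. Fix a small $\epsilon>0$ and let $1\le s\le t^\epsilon$. By \eqref{Mor}, the integral of $w^2$ over $[s,s+1]\times[\tau,\tau+1]$ is $O(t^{-\alpha(1-\epsilon)})$. Choose $\alpha$ close to $\nu$. Interpolation shows that every derivative of $w$ is $O(t^{-\delta})$ for such $s$. For $s\ge t^\epsilon$ the same bound follows from the rapid decay. Taking a weighted geometric mean with the rapid decay, we get
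\begin{equation}\label{w}
|\p_s^k\p_\tau^jw|\le Ct^{-\delta}s^{-N},\qquad s\ge1.
\end{equation}

\emph{The part $|\sigma|\le R$.} Take $R$ so large that $S\ge2$. By Propositions~\ref{rel} and~\ref{cross}, $\vartheta=O(t^{-\delta})$. By \eqref{w} at $s=1$, also $\omega_0=O(t^{-\delta})$. Thus $\omega=O(t^{-\delta})$ for $|\sigma|\le R$.

Consider the box $|b|\le b_1=RT^{-\nu}$, $T/2\le t\le T$. In it, $e^\theta$ and $T^{-n\nu}e^{-2\theta}$ are $O(T^{-\gamma})$, and
\[
\theta_t(b,t)=-\phi_t(S/T,t)-\int_b^{b_1}\bigl(e^\theta-b'^ne^{-2\theta}\bigr)db'.
\]
By \eqref{rapid} and induction, $\p_t^j\theta=O(T^{-j})$ for $j\ge1$. Equation \eqref{theta} and the bounds \eqref{cr} then give $\p_b^k\p_t^j\theta=O(T^{k\nu-j})$ for $j+k\ge1$. So all derivatives of $\omega$ in $(\sigma,\tau)$ are bounded. By interpolation,
\begin{equation}\label{om}
|\p_\sigma^k\p_\tau^j\omega|\le Ct^{-\delta},\qquad|\sigma|\le R.
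\end{equation}

\emph{Reconstruction.} Let $\Xi=t(x-x_\infty)$. By \eqref{rec} and the definition of $\theta$,
\[
\Xi=s+\int_s^\infty(1-e^{-\Phi-w})\,ds'\quad(s\ge1),\qquad \Xi_\sigma=e^{\Omega+\omega}\quad(|\sigma|\le R).
\]
Also $t^2u=(\p_\tau+\nu\sigma\p_\sigma-1)\Xi$, and $\nu\sigma\p_\sigma=s\p_s$. For $w=\omega=0$ these formulas reduce to \eqref{U}. Hence $\Xi-\xi(\sigma)$ and $t^2u-U_n(\xi(\sigma))$ obey the bounds \eqref{w} and \eqref{om}. The derivatives $\Xi_s$ for $s\ge1$ and $\Xi_\sigma$ for $|\sigma|\le R$ are bounded above and away from zero, so the parameter can be eliminated. Since $\xi(-R)\to-\infty$ as $R\to\infty$, this proves \eqref{mainas}.

The formula for $X(t)$ is the statement $\Xi=\xi_0+O(t^{-\delta})$ at $\sigma=0$. The next formula follows from \eqref{mainas} and \eqref{U2}. The $L^2$ bounds follow from \eqref{mainas}, because $U_n$ is not a polynomial.
\end{proof}

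\begin{thm}[an arbitrary zero]\label{other}
Let $u_0$ be a Schwartz function with $m_0\ge0$, and let $x_*$ be any zero of $m_0$ of finite order $n$. Define $\lambda(t)>0$ by $\p_x^nm(X(t),t)=n!\,C_nt^n\lambda^{-n-3}$. Then $\frac1T\int_0^T|\lambda-1|\,dt\to0$ as $T\to\infty$, and
\[
\lambda^3\,m\Bigl(X(t)+\frac{\lambda\eta}t,t\Bigr)\to1-U_n''(\xi_0+\eta)\qquad\text{as }t\to\infty,
\]
locally uniformly in $\eta\in\R$ together with all derivatives.
\end{thm}

\begin{proof}
From $x_b=e^\theta$ and $m=b^ne^{-3\theta}$ we get
\[
t(x-X(t))=e^{\omega_0}\int_0^\sigma e^{\Omega+\vartheta}d\sigma',\qquad m=e^{-3\omega_0}\sigma^ne^{-3\Omega-3\vartheta}.
\]
In view of \eqref{Cn}, this shows that $\lambda=e^{\omega_0}$. Apply Propositions~\ref{rel} and~\ref{cross} with $T=t$. On $|\sigma|\le R$, the function $\vartheta$ tends to $0$ uniformly and is bounded in every $C^k$, so it tends to $0$ in every $C^k$. The two assertions now follow from \eqref{cr} and \eqref{U2}.
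\end{proof}

\begin{thm}[fast decay and norm growth]\label{dich}
Let $u_0$ be any Schwartz function with $m_0\ge0$.
\begin{enumerate}[\rm(i)]
\item For every real $x_1>x_\infty$ and all $k,N$, we have $\p_x^ku=O\bigl(t^{-N}(1+|x|)^{-N}\bigr)$ as $t\to\infty$, uniformly in $x\ge x_1$.
\item If $m_0>0$, then $\|u(t)\|_{H^3}$ is bounded. Otherwise $\|u_{xxx}(t)\|_{L^2}\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose $a_0$ to the right of all zeros, with $\bar y(a_0)<x_1$. Insert \eqref{rapid} into \eqref{rec} and use $\p_x=e^\phi\p_y$.

(ii) The case $m_0>0$ is the argument of \cite{GP}. The conserved integrals $\int_\R V\,dy$ and $\int_\R p^2dy$ bound $\phi$ in $H^1$, and hence bound $u_{xx}=1-e^{3\phi}$ in $H^1$.

Otherwise, let $x_*$ be the largest zero and fix $Y>0$. By Proposition~\ref{decay}, applied with a base point slightly to the right of $x_*$, we have $m\to1$ along the characteristic $\bar y=x_\infty+Y$. Between $X(t)$ and this characteristic, $\int m^{1/3}dx=Y$. So for large $t$ there is an interval of length at most $2Y$ on which $m$ rises from $1/8$ to $1/2$. Therefore $\liminf\|u_{xxx}\|_{L^2}^2\ge9/(128Y)$, and $Y$ is arbitrary.
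\end{proof}

\begin{rems}
Theorem~\ref{main} covers all real analytic data at the threshold. It also covers the generic case of a nondegenerate maximum of $u_0''$, for example $u_0=-\frac12e^{-x^2}$. In that case $n=2$ and
\[
\lim_{t\to\infty}t^{-2}u_{xxxx}(X(t),t)=-\frac2{225}\left(\frac{\Gamma(1/5)\,\Gamma(2/5)}{\Gamma(3/5)\,\Gamma(4/5)}\right)^5,
\]
whatever the initial data.

There is no conflict with the absence of a Painlev\'e zone noted in \cite{BS}, which concerns $m_0>0$. For such data, Theorem~\ref{dich}(i) shows that $u$ is negligible on every fixed half-line $x\ge x_1$.

Some questions remain open. We have not matched \eqref{mainas} with the sector $x/t<-\varepsilon$, and we do not claim that the range of $\delta$ is optimal. At zeros other than the largest, we know that $\lambda(t)\to1$ only in the mean. If the largest zero has infinite order, Theorem~\ref{dich} applies, but we have not identified a limiting profile.
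\end{rems}

\begin{thebibliography}{99}
\bibitem{BH} L. E. Barnes and A. N. W. Hone, \emph{Similarity reductions of peakon equations: the $b$-family}, arXiv:2201.00265.
\bibitem{BS} A. Boutet de Monvel and D. Shepelsky, \emph{The Ostrovsky--Vakhnenko equation by a Riemann--Hilbert approach}, J. Phys. A \textbf{48} (2015), 035204; arXiv:1311.0495.
\bibitem{DB} R. K. Dodd and R. K. Bullough, \emph{Polynomial conserved densities for the sine-Gordon equations}, Proc. Roy. Soc. London A \textbf{352} (1977), 481--503.
\bibitem{GHJ} R. H. J. Grimshaw, K. Helfrich and E. R. Johnson, \emph{The reduced Ostrovsky equation: integrability and breaking}, Stud. Appl. Math. \textbf{129} (2012), 414--436.
\bibitem{GP} R. Grimshaw and D. Pelinovsky, \emph{Global existence of small-norm solutions in the reduced Ostrovsky equation}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 557--566.
\bibitem{GIKMO} M. A. Guest, A. R. Its, M. Kosmakov, K. Miyahara and R. Odoi, \emph{Connection formulae for the radial Toda equations I}, arXiv:2309.16550.
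\bibitem{GIL} M. A. Guest, A. R. Its and C.-S. Lin, \emph{The tt*-Toda equations of $A_n$ type}, arXiv:2302.04597.
\bibitem{HW} A. N. W. Hone and J. P. Wang, \emph{Prolongation algebras and Hamiltonian operators for peakon equations}, Inverse Problems \textbf{19} (2003), 129--145.
\bibitem{HWZ} L. Huang, D.-S. Wang and X. Zhu, \emph{Long-time asymptotics of the Tzitz\'eica equation on the line}, arXiv:2404.04999.
\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8} (1983), 93--128.
\bibitem{Ki} A. V. Kitaev, \emph{Method of isomonodromic deformations for the ``degenerate'' third Painlev\'e equation}, J. Soviet Math. \textbf{46} (1989), 2077--2083.
\bibitem{KLM} R. A. Kraenkel, H. Leblond and M. A. Manna, \emph{An integrable evolution equation for surface waves in deep water}, arXiv:1101.5773.
\bibitem{LM} S. Li and P. D. Miller, \emph{On the Maxwell--Bloch system in the sharp-line limit without solitons}, arXiv:2105.13293.
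\bibitem{MF} R. Ma and E. Fan, \emph{Soliton resolution and asymptotic stability of $N$-loop-soliton solutions for the Ostrovsky--Vakhnenko equation}, arXiv:2310.13657.
\bibitem{Mo} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London A \textbf{306} (1968), 291--296.
\bibitem{O} L. A. Ostrovsky, \emph{Nonlinear internal waves in a rotating ocean}, Oceanology \textbf{18} (1978), 181--191.
\bibitem{SSK} A. Stefanov, Y. Shen and P. G. Kevrekidis, \emph{Well-posedness and small data scattering for the generalized Ostrovsky equation}, J. Differential Equations \textbf{249} (2010), 2600--2617.
\bibitem{TW} C. A. Tracy and H. Widom, \emph{Asymptotics of a class of solutions to the cylindrical Toda equations}, Comm. Math. Phys. \textbf{190} (1998), 697--721.
\bibitem{V} V. O. Vakhnenko, \emph{Solitons in a nonlinear model medium}, J. Phys. A \textbf{25} (1992), 4181--4187.
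\end{thebibliography}
\end{document}
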